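\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Viscous shock profiles without convexity]{Stability and instability of isentropic viscous shock profiles without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viscous shock profiles of isentropic gas dynamics are known to be stable when the pressure is convex. We prove, for arbitrary amplitude and viscosity law, that convexity is needed only on the subsonic part of the profile. Upstream of that part, the pressure may have any number of inflections and need not be monotone, provided its slope is bounded by the square of the shock speed. We show that the sonic threshold is optimal by constructing spectrally unstable Lax profiles with monotone pressure. In these examples there is a convex entropy, every shock is inviscidly stable, and stability is first lost through a pair of nonzero imaginary eigenvalues as the amplitude grows. This answers a question of Barker, Freist\"uhler, and Zumbrun.
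\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we examine how far convexity of the pressure can be removed from the stability theory of viscous shocks in isentropic gas dynamics. One would like every Lax shock profile to be stable, whatever the constitutive laws, as is true of the underlying inviscid shocks. We show that convexity can be dropped on the supersonic side of the profile, and that the unrestricted statement is false. No part of the proof is computer assisted.

\medskip

We consider the one-dimensional isentropic Navier--Stokes equations in Lagrangian form,
\begin{equation}\label{pde}
v_t-u_x=0,\qquad u_t+p(v)_x=\Big(\frac{\mu(v)}{v}u_x\Big)_x .
\end{equation}
Here $v>0$ is the specific volume, $u$ is the velocity, and the pressure $p$ and viscosity $\mu>0$ are smooth. A shock profile is a solution
\[
(v,u)(x,t)=(\bar v,\bar u)(x-st),\qquad (\bar v,\bar u)(\pm\infty)=(v_\pm,u_\pm).
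\]

Most work on stability concerns $p=a_0v^{-\gamma}$ with constant $\mu$. Matsumura and Nishihara \cite{MN} treated weak shocks in 1985. After Mascia and Zumbrun \cite{MaZ,Z} reduced nonlinear to spectral stability, larger amplitudes were studied numerically in \cite{BHRZ}, and the strong-shock limit analytically in \cite{HLZ}. In 2016, Barker and Zumbrun \cite{BZ} gave a computer assisted proof of stability for $\gamma=5/3$ and seven shock strengths. Following \cite{MW}, Vasseur and Yao \cite{VY} then removed the restriction on amplitude by an energy estimate in the effective velocity. He and Huang \cite{HH} extended this to general decreasing convex $p$ and arbitrary $\mu$.

Less is known without convexity. For viscoelasticity, where $\mu(v)/v$ is constant, stability was proved under restrictions on the shock strength or speed in \cite{KM,MeN,MM}. In 2025, Mei and Yuan \cite{MY} reached arbitrary amplitude for that model when $-p'$ is positive and strictly convex with a single minimum; see also \cite{HWZ} for composite waves.

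In the other direction, Barker, Freist\"uhler, and Zumbrun \cite{BFZ} asked whether, in a system with a convex entropy, the first loss of viscous stability as the amplitude increases can escape detection by the inviscid theory. They also asked whether the leading unstable eigenvalue must be real. To our knowledge, both questions have remained open.

\subsection{Main results}

By reflection we take $s<0$, so that $v_-$ is the upstream state. Set
\begin{equation}\label{mb}
m(x)=-\frac{p'(\bar v(x))}{s^2},\qquad b(x)=\frac{\mu(\bar v(x))}{\bar v(x)},
\end{equation}
with limits $m_\pm,b_\pm$ at $\pm\infty$. Where it is positive, $m$ is the inverse square of the local Mach number; the flow is subsonic where $m>1$. A \emph{Lax profile} is one for which
\[
0<m_-<1<m_+ .
\]
We assume nothing about the sign of $v_+-v_-$, or about the sign of $p'$ between the end states.

We use the following result of \cite{MaZ,Z}. Suppose that $p'<0$ along a Lax profile, that the profile is a transversal connection, and that the inviscid shock satisfies the Lopatinski condition. Then spectral stability (Definition \ref{d:stable}) implies linear and nonlinear $L^1\cap H^3\to L^q\cap H^3$ asymptotic orbital stability for every $q>1$. For \eqref{pde}, transversality and the Lopatinski condition always hold; see Section \ref{s:back}.

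\begin{theorem}\label{t:stable}
For arbitrary $p$ and $\mu$, every Lax profile of \eqref{pde} such that
\begin{equation}\label{H}\tag{H}
m\ge-1\quad\text{and}\quad \max\{m,1\}\ \text{is nondecreasing in }x
\end{equation}
is spectrally stable. If also $p'<0$ along the profile, then it is linearly and nonlinearly $L^1\cap H^3\to L^q\cap H^3$ asymptotically orbitally stable for every $q>1$.
\end{theorem}

\begin{remark}
Condition \eqref{H} holds in each of the following cases.
\begin{enumerate}
\item The pressure is convex. This includes the profiles of \cite{BZ,VY,HH}.
\item The function $-p'$ is positive, and first decreases and then increases. This includes the profiles of \cite{MY}, with no condition on $p'''$ or on $\mu$.
\item The pressure is convex on $(0,v_0]$, where $v_+<v_0<v_-$, and $s^2\ge\max_{[v_0,v_-]}|p'|$. This covers all sufficiently fast compressive shocks from a given state, for any law that is convex at high density. Van der Waals shocks crossing the spinodal region are an example.
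\end{enumerate}
\end{remark}

Without \eqref{H}, we can still exclude real eigenvalues and small ones.

\begin{theorem}\label{t:low}
Consider any Lax profile of \eqref{pde}.
\begin{enumerate}
\item[(i)] Every nonzero eigenvalue with $\Re\lambda\ge0$ is nonreal and satisfies $|\lambda|>s^2/\sup b$.
\item[(ii)] If $\sup|m-1|\le \inf b/(4\sup b)$, then the profile is spectrally stable.
\end{enumerate}
\end{theorem}

By (ii), for fixed $p$ and $\mu$, all sufficiently weak Lax profiles near a state with $p'<0$ are stable, however degenerate $p''$ may be. Nevertheless, instability does occur.

\begin{theorem}\label{t:unstable}
In each of the following classes there are smooth $p$ and $\mu$ and a Lax profile, with $v_+<v_-$, that has an eigenvalue of positive real part.
\begin{enumerate}
\item[(a)] $p'<0$, the profile has exactly one sonic point, and $|m-1|\le\delta$ for a prescribed $\delta>0$.
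\item[(b)] $p'<0$, and $m$ rises monotonically to $7$ and then falls monotonically to $m_+$, so that $p''$ changes sign just once between $v_+$ and $v_-$.
\item[(c)] $\mu\equiv1$ and $\max\{m,1\}$ is nondecreasing, but $p$ is not monotone.
\end{enumerate}
\end{theorem}

By (a), Theorem \ref{t:stable} fails if $\max\{m,1\}$ is replaced by $\max\{m,1+\delta\}$, for any $\delta>0$. By (b), one inflection in the subsonic region can be enough to destroy stability. By (c), the lower bound on $m$ cannot be deleted, even for constant viscosity.

\begin{corollary}\label{c:hopf}
There are smooth $p$ and $\mu$ with $p'<0$, and numbers $0<v_+<v_*<1$, with the following properties. Every $v\in[v_+,1)$ is the downstream state of an inviscidly stable Lax shock from $v_-=1$, and this shock has a profile. The profile is stable for $v>v_*$ and has an eigenvalue of positive real part for $v=v_+$. For $v=v_*$ it has a pair of nonzero imaginary eigenvalues and none of positive real part. No profile of the family has a positive real eigenvalue.
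\end{corollary}

\subsection{Discussion and open problems}

When $p'<0$, the energy $u^2/2-\int p\,dv$ is a strictly convex entropy compatible with the viscosity. Corollary \ref{c:hopf} therefore answers question (iv) of \cite{BFZ} affirmatively, and gives a counterexample to the principal eigenvalue property discussed there. Our constitutive laws are constructed for the purpose and do not model a particular gas. They are not genuinely nonlinear, and by Theorem \ref{t:stable} they cannot be. We do not verify the nondegeneracy conditions needed for a bifurcation to time-periodic shocks.

The estimate behind Theorem \ref{t:stable} reduces on the subsonic region to that of \cite{VY,HH}. On the supersonic region we freeze the sound speed at its sonic value, and use the analogue of the scalar weight of Sattinger \cite{Sa}. Other weights were used for nonconvex laws in \cite{KM,MM,MY}. The absence of real unstable eigenvalues is close to a result of Humpherys \cite{H1} for monotone profiles with capillarity, proved there by an energy estimate. Example (a) borrows the quarter-wave stack from optics.

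One natural case is not settled here: $\mu$ constant and $p'<0$, when neither \eqref{H} nor Theorem \ref{t:low}(ii) applies. Examples (a) and (b) use a strongly varying viscosity, and (c) uses a nonmonotone pressure. It would also be interesting to know whether a first transition of this kind can occur in a genuinely nonlinear system, such as nonisentropic gas dynamics. For recent stability results on strong ideal-gas shocks, see \cite{H2}.

\section{Background}\label{s:back}

The rescaling $(x,t,u,p)\to(|s|x,s^2t,u/|s|,p/s^2)$ makes $s=-1$. It preserves the values of $m$ and $b$, and divides eigenvalues by $s^2$. In the frame of the wave, \eqref{pde} becomes
\[
v_t+v_x-u_x=0,\qquad u_t+u_x+p(v)_x=(\mu(v)u_x/v)_x .
\]
The profile satisfies $\bar u'=\bar v'$ and
\begin{equation}\label{profile}
b\,\bar v'=G(\bar v),\qquad G(v):=v-v_-+p(v)-p(v_-).
\end{equation}
Since $G'(v_\pm)=1-m_\pm$, a Lax profile joins a nondegenerate repeller to a nondegenerate attractor of a scalar equation. It is thus monotone and transversal, and it converges exponentially. Up to sign, the Lopatinski determinant is $(v_+-v_-)(1+\sqrt{m_+})\neq0$; see \cite[Section 2.2]{BFZ}.

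\subsection{The Evans function}

The linearized eigenvalue problem is
\begin{equation}\label{eig}
\lambda v+v'-u'=0,\qquad \lambda u+u'-(mv)'=(bu'+b'v)' .
\end{equation}

\begin{definition}\label{d:stable}
Let $\Sigma=\{\lambda\in\C:\Re\lambda\ge0,\ \lambda\ne0\}$. The profile is \emph{spectrally stable} if \eqref{eig} has no $L^2$ eigenvalue in $\Sigma$.
\end{definition}

For $\lambda\neq0$, an eigenfunction has the $L^2$ antiderivatives $V=(u-v)/\lambda$ and $U=(mv+bu'+b'v-u)/\lambda$. They solve
\begin{equation}\label{int}
(\lambda+\partial_x)V=U',\qquad (\lambda+\partial_x)(U-bV')=mV'.
\end{equation}
Conversely, a decaying solution of \eqref{int} gives one of \eqref{eig} by differentiation. Put
\[
z=bV',\qquad H=U-z,\qquad P=U-V,\qquad F=U+V .
\]
Here $H$ is the integrated effective velocity of \cite{VY,HH}. We introduce a new independent variable by $d\tau=dx/b$, denote $d/d\tau$ by a dot, and write $\Lambda=\lambda b$. Then \eqref{int} reads
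\begin{equation}\label{ode}
\dot W=A(m,\Lambda)W,\qquad W=\begin{pmatrix}P\\V\\H\end{pmatrix},\qquad
A(m,\Lambda)=\begin{pmatrix}0&\Lambda&0\\1&1&-1\\m&m&-m-\Lambda\end{pmatrix}.
\end{equation}
Since $z=P+V-H$, we have
\begin{equation}\label{comp}
\dot P=\Lambda V,\qquad \dot V=z,\qquad \dot H=mz-\Lambda H,\qquad \dot z=\Lambda(F-z)+(1-m)z .
\end{equation}

\begin{lemma}\label{l:limit}
Let $m=c^2$ with $c>0$, $c\ne1$, and let $\Lambda\in\Sigma$. Then $A(m,\Lambda)$ has one eigenvalue of positive real part and two of negative real part. Each eigenvalue $\nu$ has right and left eigenvectors
\[
r=(\chi-1,\,1,\,m/\chi)^T,\qquad \ell=(1,\,\chi,\,-1/\chi),\qquad \chi:=1+\Lambda/\nu\neq0,
\]
and at $W=r$ we have $U=\chi$ and $z=\nu$. As $\Lambda\to0$, the eigenvalues are
\[
1-m+o(1),\qquad \Lambda\Big(\frac1{\pm c-1}+o(1)\Big),
\]
with $\chi\to1$ and $\chi\to\pm c$, respectively. As $\Lambda\to\infty$, the unstable eigenvalue has $\chi^2/\Lambda\to1$.
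\end{lemma}

\begin{proof}
The characteristic equation is
\[
\nu^2(\nu+\Lambda+m)=(\nu+\Lambda)^2 .
\]
Neither $0$ nor $-\Lambda$ is a root, and the equation can be written $\nu=\chi-m/\chi$. The eigenvectors follow by substitution. The asymptotics follow from the implicit function theorem, applied to $\nu$ and $\nu/\Lambda$ for small $\Lambda$, and to $\nu/\sqrt\Lambda$ for large $\Lambda$.

If $\nu=i\xi$ with $\xi\in\R\setminus\{0\}$, then $d=\Lambda+i\xi$ solves $d^2+\xi^2d+m\xi^2=0$. This forces $\Re d<0$, which is impossible. The number of unstable eigenvalues is thus constant on the connected set $\Sigma$, and it equals one for small $\Lambda>0$.
\end{proof}

Let $\nu_\pm$ be the unstable eigenvalue of $A_\pm=A(m_\pm,\lambda b_\pm)$, with corresponding $\chi_\pm,r_\pm,\ell_\pm$. The next lemma is the standard construction of the Evans function \cite{GZ,BZ}; a proof is given in Section \ref{s:ode}. It allows piecewise smooth coefficients that converge exponentially. We say that a sequence of coefficients converges if the limits $(m_\pm,b_\pm)$ converge and the differences $(m,b)-(m_\pm,b_\pm)$ converge in $L^1(\R_\pm,d\tau)$.

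\begin{lemma}\label{l:evans}
For $\lambda\in\Sigma$, the solutions of \eqref{ode} that decay at $-\infty$ are the multiples of a solution $W_-=e^{\nu_-\tau}(r_-+o(1))$. The adjoint equation $\dot{\widetilde W}=-\widetilde WA$ has a solution $\widetilde W_+=e^{-\nu_+\tau}(\ell_++o(1))$ as $\tau\to+\infty$. The function
\[
D(\lambda):=\widetilde W_+W_-
\]
vanishes exactly at the eigenvalues, and eigenfunctions decay exponentially. It is analytic in $\lambda$ and jointly continuous in $\lambda$ and the coefficients. If $b$ is constant for $\tau\le0$, then $W_-(0)$ extends continuously to $\Lambda=\lambda b_-=0$, with $\nu_-=1-m_-$ there.
\end{lemma}

\subsection{Prescribing the coefficients}

In the variable $\tau$, the profile equation $\dot{\bar v}=G(\bar v)$ does not involve the viscosity. This lets us choose $m$ and $b$ independently.

\begin{lemma}\label{l:real}
Let $m(\tau)$ and $b(\tau)>0$ be smooth, with $b$ constant for large $|\tau|$ and $m=m_+>1$ for large $\tau$. Suppose that for $\tau\le0$, either $m$ is a constant in $(0,1)$, or
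\begin{equation}\label{tanh}
m(\tau)=1+\varepsilon\tanh(\varepsilon\tau/2),\qquad 0<\varepsilon<1 .
\end{equation}
Then for each $v_+\in(0,1)$ there are smooth $p$ and $\mu$ and a Lax profile from $v_-=1$ to $v_+$, with $s=-1$, whose coefficients are $m$ and $b$. If $m>0$, we may take $p'<0$ everywhere. The same $p$ with $\mu\equiv1$ gives the coefficients $m$ and $1/\bar v$.
\end{lemma}

\begin{proof}
Let $g=a\exp\int_0^\tau(1-m)$, with $a>0$ chosen so that $\int_\R g=1-v_+$. Define
\[
\bar v(\tau)=1-\int_{-\infty}^\tau g,\qquad p(\bar v(\tau))=1+\int_{-\infty}^\tau mg,\qquad \mu(\bar v(\tau))=\bar v(\tau)b(\tau).
\]
Then $p'(\bar v)=-m$ and $G(\bar v)=-\int_{-\infty}^\tau(1-m)g=-g=\dot{\bar v}$.

Near the end states $\mu$ is linear, and $p$ is affine wherever $m$ is constant. In case \eqref{tanh}, we have $\ddot m=(1-m)\dot m$ for $\tau\le0$. Thus $\dot m$ is a positive multiple of $g$ there, and $p$ is a strictly convex quadratic near $v=1$. Hence $p$ and $\mu$ extend smoothly to $(0,\infty)$ with the required signs.
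\end{proof}

\section{Analytical proof}

Throughout, $^*$ denotes complex conjugation.

\subsection{The energy estimate}

\begin{lemma}\label{l:energy}
Let $W$ solve \eqref{ode} and let $M(\tau)>0$ be Lipschitz. Set
\[
Q=|U|^2-|P|^2-|H|^2/M,\qquad \theta=1-m/M .
\]
Then, almost everywhere,
\begin{equation}\label{Q1}
\dot Q=2\Re\Lambda\Big(|V|^2+\frac{|H|^2}M\Big)+\frac{\dot M}{M^2}|H|^2+2|z|^2+2\theta\Re(H^*z).
\end{equation}
For $M=\max\{m,1\}$, this becomes
\begin{equation}\label{Q2}
\dot Q-\theta Q=2\Re\Lambda\Big(|V|^2+\frac{|H|^2}M\Big)+\frac{\dot M}{M^2}|H|^2+(2-\theta)|z|^2+\theta|P|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{comp}, $\dot U=\Lambda V+z$. Using $U-P=V$ and $U=H+z$, we find
\begin{align*}
\frac{d}{d\tau}\big(|U|^2-|P|^2\big)&=2\Re\Lambda\,|V|^2+2|z|^2+2\Re(H^*z),\\
\frac{d}{d\tau}|H|^2&=2m\Re(H^*z)-2\Re\Lambda\,|H|^2 .
\end{align*}
These give \eqref{Q1}. If $M=\max\{m,1\}$, then $M=1$ wherever $\theta\ne0$. At such points $Q=2\Re(H^*z)+|z|^2-|P|^2$, and \eqref{Q2} follows.
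\end{proof}

The integrating factor for \eqref{Q2} grows exponentially at $-\infty$. The next lemma shows that $Q$ decays faster.

\begin{lemma}\label{l:rate}
For all $\lambda\in\Sigma$, $\ 2\Re\nu_->1-m_-$.
\end{lemma}

\begin{proof}
Apply \eqref{Q2} to the solution $e^{\nu_-\tau}r_-$ of $\dot W=A_-W$. Here $M=1$, $\theta=1-m_-\in(0,1)$, and $z\ne0$, so
\[
(2\Re\nu_--\theta)\,Q(r_-)>0 .
\]
The continuous function $2\Re\nu_--\theta$ therefore has no zero on the connected set $\Sigma$. By Lemma \ref{l:limit}, it tends to $\theta>0$ as $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}]
Let $W$ be a decaying solution of \eqref{ode} with $\lambda\in\Sigma$, and take $M=\max\{m,1\}$. By \eqref{H}, $\dot M\ge0$ and $0\le\theta\le2$, so every term on the right of \eqref{Q2} is nonnegative.

The weight $w(\tau)=\exp\int_\tau^\infty\theta$ equals $1$ for large $\tau$, and is $O(e^{-(1-m_-)\tau})$ as $\tau\to-\infty$. By Lemmas \ref{l:evans} and \ref{l:rate}, $wQ\to0$ at both ends. Thus
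\[
\int_\R w\,(\dot Q-\theta Q)\,d\tau=\int_\R\frac{d}{d\tau}(wQ)\,d\tau=0 .
\]
In particular $z=0$ for large $\tau$, where $\theta=0$. There, \eqref{comp} and decay give $V=0$, then $P=0$, and finally $H=P+V-z=0$. Hence $W\equiv0$, which proves spectral stability. The last assertion follows from the result of \cite{MaZ,Z} quoted above.
\end{proof}

\subsection{Real and small eigenvalues}

Define real quadratic forms $J,X,Y$ and an open cone $\mathcal C\subset\C^3$ by
\[
J=\Re(UV^*),\qquad X+iY=zF^*,\qquad \mathcal C=\{J>0,\ X>0,\ X+Y>0\}.
\]
The cone is invariant under multiplication by nonzero complex numbers, and it contains the point where $P=V=z=1$.

\begin{lemma}\label{l:cone}
Let $\lambda\in\Sigma$, with $\Im\lambda\ge0$ and $|\lambda|\sup b\le1$. Then $W_-(\tau)\in\mathcal C$ for all $\tau$, and $J$ increases along $W_-$.
\end{lemma}

\begin{proof}
By \eqref{comp},
\begin{align}
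\dot J&=\Re\Lambda\,|V|^2+X,\label{J}\\
\frac{d}{d\tau}(zF^*)-(1-m)zF^*&=\Lambda|F|^2+2|z|^2-\Lambda zF^*+\Lambda^*zV^*.\label{zF}
\end{align}
Suppose that $J\ge0$ and $U\ne0$ at some point. Then $|V|<|F|$, because $|F|^2=|U|^2+|V|^2+2J$. Multiply \eqref{zF} by $1-i$ and take real parts. Since $\Re\Lambda+\Im\Lambda\ge|\Lambda|$ and $|\Lambda|\le1$,
\begin{equation}\label{XY}
\frac{d}{d\tau}(X+Y)-(1-m)(X+Y)\ge|\Lambda|\Big[\big(|F|-\sqrt2|z|\big)^2+\sqrt2|z|\big(|F|-|V|\big)\Big]>0 .
\end{equation}
If in addition $X=0<Y$, then $Y=|z||F|$, and the real part of \eqref{zF} gives
\begin{equation}\label{X}
\begin{aligned}
\dot X&=\Re\Lambda\,|F|^2+2|z|^2+Y\Im\big(\Lambda(1+V/F)\big)\\
&\ge\Re\Lambda\,\big(|F|^2-|z||F|\big)+2|z|^2>0 .
\end{aligned}
\end{equation}

It follows that $\mathcal C$ is forward invariant. Indeed, up to and including a first exit point we have $J>0$ by \eqref{J}, and hence $X+Y>0$ by \eqref{XY}. So $X=0<Y$ at that point, which contradicts \eqref{X}.

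The same applies to $\dot W=A_-W$. Choose a point of $\mathcal C$ whose component along $r_-$ in the spectral decomposition of $A_-$ is nonzero. Its orbit, suitably normalized, converges to $r_-$. Thus $r_-$ lies in the closure of $\mathcal C$, and it has $U=\chi_-\neq0$. If one of the forms $X+Y$, $X$, $J$ vanished at $r_-$, it would vanish identically along $e^{\nu_-\tau}r_-$. This is excluded, in that order, by \eqref{XY}, \eqref{X}, and \eqref{J}. So $r_-\in\mathcal C$. Therefore $W_-\in\mathcal C$ near $-\infty$, and hence everywhere. The last claim follows from \eqref{J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:low}]
(i) By conjugation we may assume $\Im\lambda\ge0$. If $|\lambda|\sup b\le1$, then Lemma \ref{l:cone} shows that $W_-$ does not decay at $+\infty$. Undoing the rescaling gives the stated bound.

If $\lambda>0$, then $\nu_->0$ and $W_-$ is real. At $r_-$, the quantities $(P,V,z)=(\chi_--1,1,\nu_-)$ are all positive. Since $F=P+2V$, the system \eqref{comp} for $(P,V,z)$ has nonnegative off-diagonal coefficients. So these quantities stay positive along $W_-$, and $V$ is increasing. Again $W_-$ does not decay.

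(ii) Since \eqref{ode} depends only on the product $\lambda b$, we may normalize $\sup b=1$. Put $\delta=\sup|m-1|$ and $\Theta=1/\inf b$, so that $\delta\le\delta\Theta\le1/4$. Suppose that $\lambda\in\Sigma$ is an eigenvalue; by (i), $|\lambda|>1$.

Integrating \eqref{Q1} with $M\equiv1$ and using Cauchy--Schwarz gives $\int|z|^2d\tau\le\delta^2\int|H|^2d\tau$. In the norm of $L^2(dx)$, this implies
\begin{equation}\label{weak}
\|z\|\le\|V'\|\le\delta\Theta\|H\|\le\tfrac14\|H\| .
\end{equation}
The Fourier transform of \eqref{int} in $x$ gives
\[
(\lambda+i\xi)\widehat H=\widehat{mV'},\qquad -\xi^2(\widehat H+\widehat z\,)=(\lambda+i\xi)\widehat{V'} .
\]
Where $|\lambda+i\xi|\ge1/2$, the first identity gives $|\widehat H|\le2|\widehat{mV'}|$. Elsewhere $|\xi|\ge1/2$, and the second gives $|\widehat H|\le|\widehat z|+2|\widehat{V'}|$. By \eqref{weak},
\[
\|H\|^2\le\big(4(1+\delta)^2+9\big)\|V'\|^2\le\tfrac{61}{64}\|H\|^2 .
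\]
So $H=0$. Then $V'=0$ by \eqref{weak}, and $W=0$, a contradiction.
\end{proof}

\subsection{Unstable profiles with monotone pressure}

We assemble the profile from two kinds of layers, on each of which the coefficients are constant.

\begin{lemma}\label{l:layers}
Fix $\lambda\in\Sigma$. As $\eta\to0^+$, the following limits hold uniformly for $\phi$ and $T$ in compact subsets of $(0,\infty)$.
\begin{enumerate}
\item[(i)] \emph{Acoustic layer.} Let $m=c^2$, $c>1$, and $b=\eta$ on a $\tau$-interval of length $\phi(c^2-1)/(2c\eta)$. The solution operator of \eqref{ode} tends to a map that annihilates $(0,1,c^2)^T$ and preserves the plane $\{z=0\}$. On this plane it acts by
\[
U\pm cV\ \longmapsto\ e^{\lambda\phi(1\pm c)/(2c)}\,(U\pm cV).
\]
\item[(ii)] \emph{Viscous layer.} Let $m$ be a fixed constant and $b=1/\eta$ on a $\tau$-interval of length $\eta T$. The solution operator tends to
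\[
(P,V,H)\longmapsto(P+\lambda TV,\ V,\ e^{-\lambda T}H).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{l:limit}, the eigenvectors of $A(c^2,\lambda\eta)$ tend to the basis $(0,1,c^2)^T$, $(\pm c-1,1,\pm c)^T$. The first eigenvalue tends to $1-c^2<0$, so its multiplier across the layer tends to zero. The other two limiting vectors span $\{z=0\}$ and have $(U,V)=(\pm c,1)$. Their eigenvalues, multiplied by the length of the layer, tend to $\lambda\phi(1\pm c)/(2c)$.

(ii) The matrix $\eta TA(m,\lambda/\eta)$ converges. The only nonzero entries of its limit are $\lambda T$ in position $(1,2)$ and $-\lambda T$ in position $(3,3)$.
\end{proof}

Fix an integer $N\ge0$ and numbers $1<c'<c$ and $c_+>1$. In order of increasing $\tau$, we use:
\begin{enumerate}
\item the half-line $\tau\le0$, with $m$ given by \eqref{tanh} and $b=\eta$;
\item $N$ pairs of acoustic layers, with speeds $c'$ and then $c$, each with $\phi=\pi$;
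\item one acoustic layer with speed $c$ and a free parameter $\phi$;
\item one viscous layer with $m=c_+^2$ and a free parameter $T$, ending at a point $\tau_1$;
\item the half-line $\tau\ge\tau_1$, with $m=c_+^2$ and $b=\eta$.
\end{enumerate}
The parameters $(\phi,T)$ range over the rectangle $\mathcal R=[2\pi,4\pi]\times[\pi,3\pi/2]$.

By Lemma \ref{l:evans}, as $\eta\to0$ the vector $W_-(0)$ tends to its value for $\Lambda=0$. By \eqref{comp}, that solution has $P=0$, $z>0$, $V=\int_{-\infty}^\tau z$, and $H=\int_{-\infty}^\tau mz$, so $0<H<V$ at $\tau=0$. Let $c_1$ be the speed of the first layer. The projection of this vector onto $\{z=0\}$ along $(0,1,c_1^2)^T$ is
\begin{equation}\label{start}
\frac{c_1^2V-H}{c_1^2-1}\,(0,1,1)^T\ne0 .
\end{equation}

Now let $(P,V,H)$ denote the limiting state at the end of layer (3); it satisfies $H=U$. Since $\chi_+\to c_+$ as $\eta\to0$, Lemma \ref{l:layers} gives, uniformly on $\mathcal R$,
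\begin{equation}\label{Delta}
e^{\nu_+\tau_1}D(\lambda)=\ell_+W_-(\tau_1)\ \longrightarrow\ \Delta:=P+\lambda TV+c_+V-\frac{e^{-\lambda T}}{c_+}\,U .
\end{equation}
The function $\Delta$ is continuous in $(\lambda,c_+,\phi,T)$, including at $c_+=1$. The main step is to compute its winding number.

\begin{lemma}\label{l:wind}
Put $\sigma_0=(c/c')^{2N}$, and suppose that
\begin{equation}\label{cond}
\frac{9\pi^2}8+c^2<\frac{3\pi}4\Big(\sigma_0+\frac{c^2}{\sigma_0}\Big).
\end{equation}
Then for $\lambda=i$ and $c_+=1$, the map $(\phi,T)\mapsto\Delta$ has no zero on $\partial\mathcal R$, and its winding number along $\partial\mathcal R$ is $\pm1$.
\end{lemma}

\begin{proof}
Let $\sigma=U/V$. By Lemma \ref{l:layers}(i), an acoustic layer of speed $c$ multiplies $(\sigma-c)/(\sigma+c)$ by $e^{-i\phi}$. It therefore preserves the half-plane $\Re\sigma>0$, and in particular $V$ stays nonzero. For $\phi=\pi$, it sends $\sigma$ to $c^2/\sigma$. Each pair of layers in (2) thus multiplies $\sigma$ by $(c/c')^2$.

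By \eqref{start}, we begin with $\sigma=1$, and so enter layer (3) with $\sigma=\sigma_0$. As $\phi$ runs over $[2\pi,4\pi]$, the exit value $\sigma(\phi)$ goes once around the circle $K$ whose real diameter has endpoints $\sigma_0$ and $c^2/\sigma_0$. It starts and ends at $\sigma_0$.

Since $P+V=U$, we have
\[
\Delta=V(1-e^{-iT})\big(\sigma(\phi)-\Gamma(T)\big),\qquad
\Gamma(T):=\frac{-iT}{1-e^{-iT}}=-\frac T2\cot\frac T2-\frac{iT}2 .
\]
The factor $V(1-e^{-iT})$ has no zero in $\mathcal R$, so it does not affect the winding number. We examine $\sigma-\Gamma$ on the four sides.

On the sides $\phi=2\pi$ and $\phi=4\pi$, it equals $\sigma_0-\Gamma(T)$. This is nonzero because $\Im\Gamma\ne0$, and the two contributions cancel. On the side $T=\pi$, the point $\Gamma(\pi)=-i\pi/2$ lies outside $K$, and the contribution is zero. On the side $T=3\pi/2$, we have $\Gamma=\frac{3\pi}4(1-i)$. The interior of $K$ is
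\[
\big\{\sigma:\ |\sigma|^2+c^2<(\sigma_0+c^2/\sigma_0)\Re\sigma\big\},
\]
so \eqref{cond} says that this point lies inside $K$. This side contributes $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unstable}(a),(b)]
For (a), take $\varepsilon<\min\{\delta,1\}$ in \eqref{tanh}, take $c^2\le1+\delta$, and choose $N$ so large that \eqref{cond} holds. For (b), take $\varepsilon=1/2$, $N=0$, and $c^2=7$. Then \eqref{cond} holds because $9\pi^2/8+7<18.2<6\pi$.

The conclusion of Lemma \ref{l:wind} survives uniformly small perturbations, and we make three in succession. First, fix $\lambda$ near $i$ with $\Re\lambda>0$, and fix $c_+\in(1,c)$ near $1$. Second, by \eqref{Delta}, fix $\eta$ so small that $e^{\nu_+\tau_1}D(\lambda)$ has winding number $\pm1$ along $\partial\mathcal R$. Third, replace each jump of $m$ or $b$ by a smooth monotone transition on a short interval to its right. We use transitions of fixed shape that move with the jumps, so the coefficients remain continuous in $(\phi,T)$. By Lemma \ref{l:evans} and compactness of $\mathcal R$, the change in $D(\lambda)$ tends to zero uniformly as these intervals shrink.

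For the resulting smooth coefficients, $(\phi,T)\mapsto e^{\nu_+\tau_1}D(\lambda)$ is continuous on $\mathcal R$ and has nonzero winding number along $\partial\mathcal R$. It therefore vanishes at some $(\phi,T)$, and for that choice $\lambda$ is an eigenvalue. The function $m$ is positive and has the properties claimed in (a) or (b). Lemma \ref{l:real} supplies $p$ and $\mu$.
\end{proof}

\subsection{An unstable profile with constant viscosity}

\begin{proof}[Proof of Theorem \ref{t:unstable}(c)]
We first take $b\equiv1$. By a \emph{spike} of strength $k>1$ we mean an interval of length $h$ on which $m=1-(\log k)/h$. By \eqref{comp}, its solution operator tends to $(P,V,z)\mapsto(P,V,kz)$ as $h\to0$.

We use, in order: $m=1/2$ on $\tau\le0$; a spike of strength $k$; $m=1/2$ on an interval of length $\eta$; a spike of strength $3$; and $m=2$ thereafter. Up to a nonvanishing analytic factor, $D(\lambda)$ is the value of
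\begin{equation}\label{Dc}
\chi_+\ell_+W_-=(\chi_+-1)P+(\chi_+^2-1)V+z
\end{equation}
at the end of the second spike.

Let $h\to0$. Then divide by $k\nu_-$ and let $k\to\infty$. The state after the first spike becomes $(P,V,z)=(0,0,1)$. Next put $\lambda=\zeta/\eta$, with $\zeta$ in a compact subset of $\{\Re\zeta>0\}$. In the variable $y=\tau/\eta$, \eqref{comp} becomes
\[
(P/\eta)_y=\zeta\,V/\eta,\qquad (V/\eta)_y=z,\qquad z_y=-\zeta z+\eta\big(\zeta F/\eta+z/2\big).
\]
So, just before the second spike,
\[
P=O(\eta),\qquad V=\eta\,\frac{1-e^{-\zeta}}{\zeta}+O(\eta^2),\qquad z=e^{-\zeta}+O(\eta).
\]
By Lemma \ref{l:limit}, $\eta\chi_+^2\to\zeta$ as $\eta\to0$. Hence \eqref{Dc} tends to
\[
(1-e^{-\zeta})+3e^{-\zeta}=1+2e^{-\zeta},
\]
which has a simple zero at $\zeta=\log2+i\pi$.

Each of these limits is a locally uniform limit of analytic functions. By Hurwitz's theorem, we may fix in turn $\eta$ small, $k$ large, and $h$ small so that $D$ has an isolated zero with $\Re\lambda>0$. By Lemma \ref{l:evans}, such a zero persists when the jumps of $m$ are smoothed monotonically on short intervals to their right. The function $\max\{m,1\}$ is then nondecreasing.

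Finally, apply Lemma \ref{l:real} with $\mu\equiv1$. As $v_+\to1$, the function $m(\tau)$ is unchanged, while $b=1/\bar v$ converges to $1$ in the sense of Lemma \ref{l:evans}. So a zero with $\Re\lambda>0$ persists for $v_+$ near $1$.
\end{proof}

\subsection{The first transition to instability}

\begin{proof}[Proof of Corollary \ref{c:hopf}]
Take $p$, $\mu$, and $v_+$ from the proof of Theorem \ref{t:unstable}(a) or (b). For $v\in[v_+,1)$, put
\[
s(v)^2=\frac{p(v)-p(1)}{1-v}.
\]
We claim that $-p'(v)>s(v)^2$. If $v=\bar v(\tau)$ with $\tau\le0$, this follows from strict convexity of $p$ on $[v,1]$. Otherwise $-p'(v)>1\ge s(v)^2$, because $G(v)\le0$.

Since $\frac{d}{dv}s^2=(p'+s^2)/(1-v)$, the claim shows that $s(v)^2$ strictly increases as $v$ decreases. Therefore $-p'(1)<s(v)^2<-p'(v)$, and
\[
s(v)^2(w-1)+p(w)-p(1)=(1-w)\big(s(w)^2-s(v)^2\big)<0\qquad\text{for }v<w<1 .
\]
So there is a Lax profile from $1$ to $v$. The shock is inviscidly stable by Section \ref{s:back}. We center the profile by $\bar v(0)=(1+v)/2$; its rescaled coefficients then depend continuously on $v$.

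Let $E$ be the set of $v\in[v_+,1)$ whose profile has an eigenvalue in $\Sigma$. It contains $v_+$, and by Theorem \ref{t:stable} it omits a neighborhood of $1$. By Theorem \ref{t:low}(i) and Lemma \ref{l:hf} below, the eigenvalues in question lie in a fixed compact subset of $\Sigma$. By continuity of $D$, the set $E$ is compact. Let $v_*=\max E$.

The profiles with $v>v_*$ are stable. An eigenvalue of positive real part at $v=v_*$ would persist for slightly larger $v$, by Hurwitz's theorem, so there is none. Hence $v_*>v_+$, and the profile at $v_*$ has a nonzero imaginary eigenvalue, together with its conjugate. Positive real eigenvalues are excluded by Theorem \ref{t:low}(i).
\end{proof}

\subsection{Summary of results}

A Lax profile satisfying \eqref{H} is spectrally stable for every viscosity law. Neither half of \eqref{H} can be deleted, and the sonic threshold in it cannot be raised. Any instability of a Lax profile of \eqref{pde} is oscillatory and is not detected by the inviscid theory. Such an instability can be the first to appear as the amplitude grows.

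\section{Appendix}

\subsection{ODE bounds}\label{s:ode}

\begin{proof}[Proof of Lemma \ref{l:evans}]
The eigenvalue $\nu_\pm$ of $A_\pm$ is simple and has strictly the largest real part. So $|e^{(A_\pm-\nu_\pm)t}|\le C$ for $t\ge0$, locally uniformly in the parameters. Write $W_-=e^{\nu_-\tau}Z$ and $\widetilde W_+=e^{-\nu_+\tau}\widetilde Z$, and solve
\begin{align*}
Z(\tau)&=r_-+\int_{-\infty}^\tau e^{(A_--\nu_-)(\tau-t)}\big(A(t)-A_-\big)Z(t)\,dt,&&\tau\le0,\\
\widetilde Z(\tau)&=\ell_++\int_\tau^\infty\widetilde Z(t)\big(A(t)-A_+\big)e^{(A_+-\nu_+)(t-\tau)}\,dt,&&\tau\ge0,
\end{align*}
by iteration. The $n$th term is bounded by a constant times $(C\|A-A_\pm\|_{L^1(\R_\pm)})^n/n!$. This gives existence, the asymptotics, analyticity, and continuity. Since $1-m_->0$, the eigenvalue $\nu_-$ remains simple and dominant at $\Lambda=0$, which gives the last assertion.

By Lemma \ref{l:limit}, the matrices $A_\pm$ are hyperbolic. So \eqref{ode} has exponential dichotomies on both half-lines \cite{Co}. The solutions that are square integrable at $-\infty$ and at $+\infty$ decay exponentially, and form spaces of dimensions one and two, respectively. The first is spanned by $W_-$. For any solution $W$, the product $\widetilde W_+W$ is constant. It vanishes on the second space, which is therefore exactly the kernel of $\widetilde W_+$.
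\end{proof}

\subsection{High-frequency bound}

The following is a version of the bound in \cite{BHRZ} for general $p$ and $\mu$.

\begin{lemma}\label{l:hf}
If $\inf m>0$, then every eigenvalue in $\Sigma$ satisfies $|\lambda|\le C$. Here $C$ depends only on upper bounds for $m$, $1/m$, $b$, $1/b$, and $|b'|$.
\end{lemma}

\begin{proof}
By \eqref{int}, $H'+\lambda H+(m/b)H=(m/b)U$. Multiplying by $H^*$, integrating in $x$, and taking real parts gives $\|H\|\le C\|U\|$. Hence $\|V'\|\le C\|U\|$, and in particular $U\not\equiv0$. Also by \eqref{int},
\[
\lambda U-bU''=(m+b')V'-U' .
\]
Multiply this by $U^*/b$ and integrate. Since $\Re\lambda\ge0$, we obtain
\[
|\lambda|\,\|U\|^2+\|U'\|^2\le C\big(\|U\|+\|U'\|\big)\|U\| .
\]
Young's inequality completes the proof.
\end{proof}

\end{document}
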